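\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\Dd{{\mathcal D}}
\def\Nn{{\mathcal N}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[On Stein's method for Gaussian polynomials]{On Stein's method for polynomials of a Gaussian variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop Stein's method for the law of $h(X)$, where $X$ is standard normal and $h$ is any real polynomial of degree $p\geq 3$. This addresses a problem raised by Peccati. We construct a Stein operator with polynomial coefficients, decide when its Stein equation can be solved, and bound the solutions. A Stein discrepancy $\delta$ then gives a smooth distance of at most $\delta^{\kappa-o(1)}$, where $\kappa=\min(1,2\sin^2(\pi/n))$, with $n=p$ for odd $p$ and $n=p/2$ for even $p$. For Hermite polynomials no polynomial Stein operator gives a better exponent.
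\end{abstract}

\maketitle

\section{Introduction}

Stein's method \cite{Stein} measures the distance from a random variable to a target law by the failure of an integration by parts formula. Nourdin and Peccati \cite{NP1,NP2} combined it with Malliavin calculus and obtained quantitative limit theorems with normal and gamma targets. The next natural targets are the variables $Y=h(X)$, where $X$ is standard normal and $h$ is a polynomial of degree $p\geq3$. They include the Hermite variables $H_p(X)$, which occur as limits of degenerate $U$-statistics. Peccati \cite{Peccati} singled out the extension of the method to these laws as an important open problem; see also the introduction of \cite{AGG1}.

Let us recall what such an extension requires. One needs a differential operator $S$ with $\EE\, Sf(Y)=0$ for all test functions $f$. Its coefficients should be polynomials, so that $\EE\,Sf(F)$ can be estimated when $F$ is a polynomial functional of a Gaussian field. One then has to solve the \emph{Stein equation}
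$$
Sf=\phi-\EE\,\phi(Y)
$$
with bounds on $f$. The result is an estimate of $\EE\phi(F)-\EE\phi(Y)$ by the \emph{discrepancy} $\delta$, which is the supremum of $|\EE\,Sf(F)|$ over a class of functions $f$.

Earlier work concerns the operators. Gaunt \cite{Gaunt} found them for $H_3(X)$ and $H_4(X)$. Azmoodeh, Gasbarra and Gaunt \cite{AGG1} gave an algorithm which finds all operators of given order and degree, and computed the least order and degree for small Hermite polynomials. In \cite{AGG2} they showed that operators of least degree characterize the law of $H_p(X)$ for $p\leq 8$. We know of no earlier solution of these Stein equations, and of no bound in terms of their discrepancy, for any $H_p(X)$ with $p\geq3$.

In this paper we carry out the remaining steps for every $h$. Put
\begin{equation}\label{kappa}
n=\begin{cases}p,&p\text{ odd},\\ p/2,&p\text{ even},\end{cases}
\qquad
\kappa=\min\Big(1,\;1-\cos\frac{2\pi}n\Big).
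\end{equation}
We construct an operator $S$ for which a discrepancy $\delta\leq1$ implies that a smooth distance between $F$ and $Y$ is at most
$$
C\,\delta^{\kappa}\exp\big(C\sqrt{\log(1/\delta)}\,\big).
$$
If the critical points of $h$ are real and simple, then no polynomial Stein operator achieves a larger exponent. In particular, for $H_p(X)$ with $p\geq 3$ the customary linear bound is available exactly when $p=3,4,6,8$.

The proof treats all the expectations $\EE\,X^if(Y)$ at once. Working with the whole module of integrands, rather than with the submodule generated by one of them, is a familiar device for hypergeometric systems, see for instance \cite{BH}. Here it reduces the Stein equation of $Y$ to Stein's original first order equation, posed on the curve $h^{-1}(\RR)\subset\CC$. Paths in this curve obstruct its solution. They define oscillating signed measures, akin to those behind the moment indeterminacy of $X^3$ \cite{Berg}. The exponent $\kappa$ records how much of such a measure can be added to the law of $Y$ before positivity fails.

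The paper is organized as follows. In Section \ref{sec:op} we describe all Stein operators of $Y$, find their least order and degree, and choose $S$. In Section \ref{sec:eq} we solve the Stein equation. Section \ref{sec:pos} contains the main estimate and its form on Wiener space. In Section \ref{sec:sharp} we show that the exponent is optimal. We end with some questions that remain open.

\section{Stein operators and the module of all integrands}\label{sec:op}

We fix a real polynomial $h$ of degree $p\geq3$. After changing the sign of $Y=h(X)$ we may assume that its leading coefficient $a$ is positive. We write $w(x)=(2\pi)^{-1/2}e^{-x^2/2}$ and denote the law of $Y$ by $\rho$. We say that $h$ is \emph{even} if $h(-x)=h(x)$. The ring of differential operators in $y$ with real polynomial coefficients is $\Dd$, and $\partial=d/dy$. Test functions are smooth, and random variables have moments of all orders. The letters $c,C$ denote positive constants which may depend on $h$, on the operator and on the number of derivatives involved.

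\begin{definition}
An operator $S=\sum_j c_j(y)\partial^j\in\Dd$ is a \emph{Stein operator} if $\EE\,Sf(Y)=0$ for all compactly supported $f$. Its \emph{degree} is $\max_j\deg c_j$. We put
$$
|\phi|_k=\max_{j\leq k}\sup_y|\phi^{(j)}(y)|,\qquad
\|f\|_k=\max_{j\leq k}\sup_y\frac{|f^{(j)}(y)|}{(1+|y|)^k}.
$$
The \emph{distance} from a random variable $F$ to $Y$ and, for $k$ at least the order of $S$, the \emph{discrepancy} of $F$ are
$$
d_k(F,Y)=\sup_{|\phi|_k\leq1}|\EE\phi(F)-\EE\phi(Y)|,\qquad
\delta_k(F;S)=\sup_{\|f\|_k\leq1}|\EE\,Sf(F)|.
$$
\end{definition}

The Stein operators form a right ideal of $\Dd$. To describe it we use the branches $x_1(y),\ldots,x_p(y)$ of $h^{-1}$ near a noncritical value.

\begin{lemma}\label{indep}
The functions $w(x_i(y))$ are linearly independent over the field of algebraic functions, provided that for even $h$ we keep one branch from each pair $\pm x_i$.
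\end{lemma}

\begin{proof}
Take a shortest relation, divide it by one of its terms and differentiate. By minimality, the ratio of any two terms is constant. Hence $\exp((x_j^2-x_i^2)/2)$ is algebraic for some $i\neq j$. The algebraic function $x_j^2-x_i^2$ then has no poles, so it is a constant $b$. Some element of the Galois group of $h(x)-y$ over $\CC(y)$ takes $x_i$ to $x_j$. Its $m$-th power takes $x_i^2$ to $x_i^2+mb$, so $b=0$. Thus $x_j=-x_i$ and $h$ is even, which we have excluded.
\end{proof}

Let $M$ be the space of operators $P=\sum_j g_j(x)\partial^j$, with $g_j\in\RR[x]$, which act by
$$
(Pf)(x)=\sum_jg_j(x)f^{(j)}(h(x)).
$$
It contains $\Dd$ by way of $y=h(x)$. Since $\RR[x]$ is free over $\RR[h]$, the right $\Dd$-module $M=\RR[x]\otimes_{\RR[y]}\Dd$ is free with basis $1,x,\ldots,x^{p-1}$. Stein's operator $\nabla=d/dx-x$ acts on $M$ by composition on the left:
$$
\nabla(g\partial^j)=(g'-xg)\partial^j+h'g\,\partial^{j+1}.
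$$
For $r\in\RR(x)$ put $\Theta r=-\nabla(r/h')$. We have $h\Theta r-\Theta(hr)=r$, so the rules $r\cdot y=hr$ and $r\cdot\partial=\Theta r$ make $\RR(x)$ a right $\Dd$-module. We get a homomorphism of right $\Dd$-modules
$$
\tau:M\to\RR(x),\qquad \tau\Big(\sum_jg_j\partial^j\Big)=\sum_j\Theta^jg_j.
$$
The second claim below is a form of the result of \cite{AGG1} that in one variable all Stein operators are algebraic.

\begin{proposition}\label{kernel}
The kernel of $\tau$ is $\nabla M$. An operator $S\in\Dd$ is a Stein operator if and only if $S\in\nabla M$.
\end{proposition}

\begin{proof}
The definitions give $\tau\nabla=0$. Let $P=\sum_{j=0}^Tg_j\partial^j$ lie in the kernel of $\tau$. Define rational functions $q_j$ by $q_T=0$ and $h'q_{j-1}=g_j-\nabla q_j$. Then $h'q_{-1}=\tau(P)=0$. If $\nabla q$ is a polynomial, then $q$ has no finite poles. By induction $q_0,q_1,\ldots$ are polynomials, and $P=\nabla(\sum_{j<T}q_j\partial^j)$.

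Gaussian integration by parts shows that $\EE\,(Pf)(X)=0$ for $P\in\nabla M$. Conversely, let $S$ be a Stein operator and let $f$ be supported away from the critical values. Integration by parts gives $\int\tau(S)f(h)w\,dx=0$. So for large $y$ the sum of $\tau(S)(x_i)w(x_i)/|h'(x_i)|$ over the real branches vanishes. If $h$ is not even, Lemma \ref{indep} gives $\tau(S)=0$. If $h$ is even, then so is $\tau(S)$. The sum then has two equal terms, and again $\tau(S)=0$.
\end{proof}

Put $R=\RR[x^2]$ if $h$ is even and $R=\RR[x]$ otherwise. The rank $\ell$ of $R$ over $\RR[h]$ is $p/2$ or $p$, respectively. Note that $\Theta$ preserves the fraction field of $R$.

\begin{proposition}\label{cyclic}
The elements $1,\Theta1,\ldots,\Theta^{\ell-1}1$ are linearly independent over $\RR(h)$. Moreover, $R\subseteq\tau(\Dd)$.
\end{proposition}

\begin{proof}
Put $\rho_i=w(x_i)/h'(x_i)$. Then $\partial(r(x_i)\rho_i)=-(\Theta r)(x_i)\rho_i$. A linear relation would therefore give a differential equation of order less than $\ell$ satisfied by all $\rho_i$. This contradicts Lemma \ref{indep}.

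It follows that the $\RR[h]$-module $\tau(\Dd)$ spans the fraction field of $R$ over $\RR(h)$, so it contains a nonzero ideal of $R$. Let $qR$ be the largest such ideal, and let $g\in R$. If $h$ is not even, then
$$
\Theta(h'qg)\equiv-q'g\pmod{qR}.
$$
Thus $q'R\subseteq\tau(\Dd)$. By maximality $q$ divides $q'$, so it is constant.

If $h$ is even, we use $\Theta(xh'qg)\equiv-xq'g$ instead. It shows that $q$ divides $xq'$, so we may take $q=x^{2j}$. Suppose that $j\geq1$. Since $h'/x\in R$, we have $h'x^{2j-1}g\in qR$, and
$$
\Theta(h'x^{2j-1}g)\equiv-(2j-1)x^{2j-2}g\pmod{qR}.
$$
This contradicts maximality.
\end{proof}

\begin{corollary}\label{minimal}
If $h$ is not even, the least order of a nonzero Stein operator is $p$ and the least degree is $p-1$. If $h$ is even, both are $p/2$.
\end{corollary}

\begin{proof}
We have $\tau(\sum_j\partial^jc_j(y))=\sum_jc_j(h)\Theta^j1$, so the least order is $\ell$.

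For the degree, write $t$ for $\partial$, so that $M=\RR[x,t]$. Then $\nabla$ becomes $\partial_x-x+th'$, and right multiplication by $y$ becomes $h+\partial_t$. On $\RR(t)[x]$ the map $\nabla$ raises the degree in $x$ by exactly $p-1$, so its cokernel has the basis $1,\ldots,x^{p-2}$. The span $V$ of $R$ in this cokernel has dimension $p-1$ if $h$ is not even. If $h$ is even, $\nabla$ reverses parity and the dimension is $p/2$.

By Propositions \ref{kernel} and \ref{cyclic}, $V$ is spanned by $1,h,h^2,\ldots$. Each of these is obtained from the previous one by $h+\partial_t$. Once one of them depends on its predecessors, all later ones lie in the same span. So the first dependent power is $h^{\dim V}$. After clearing denominators, a relation among $1,\ldots,h^m$ is the same as a Stein operator of degree at most $m$.
\end{proof}

By Propositions \ref{kernel} and \ref{cyclic} there are operators $B_0=1,B_1,\ldots,B_{p-1}$ in $\Dd$ with
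\begin{equation}\label{B}
\EE\,X^if(Y)=\EE\,B_if(Y).
\end{equation}
For even $h$ and odd $i$ we take $B_i=0$. We define $A_{ij}$ and $S_j$ in $\Dd$, for $0\leq i,j<p$, by
\begin{equation}\label{A}
\nabla\big(x^jf(h)\big)=\sum_ix^i\,(A_{ij}f)(h),\qquad S_j=\sum_iB_iA_{ij}.
\end{equation}
By \eqref{B} and Gaussian integration by parts, each $S_j$ is a Stein operator.

\begin{remark}
The $S_j$ generate the right ideal of all Stein operators. Indeed, if $S=\nabla(\sum_jx^jQ_j)$ with $Q_j\in\Dd$, then $\sum_jA_{ij}Q_j$ is $S$ for $i=0$ and zero for $i>0$. Hence $S=\sum_jS_jQ_j$.
\end{remark}

\begin{example}
For $h=H_3=x^3-3x$ one may take
$$
B_1=\tfrac92(4-y^2)\partial^3-\tfrac92y\partial^2-\partial+\tfrac16y,\qquad
B_2=1+3y\partial+6B_1\partial.
$$
Then $S_0=3(B_2-1)\partial-B_1$, and
$$
6S_0=486(4-y^2)\partial^5-486y\partial^4-27(8-y^2)\partial^3+99y\partial^2+6\partial-y
$$
is the fifth order operator of \cite{Gaunt}.
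\end{example}

We now choose one operator that can replace all the $S_j$. Put $Z=\partial+y$. Since $Zy-yZ=1$, every element of $\Dd$ is uniquely of the form $\sum_iy^ib_i(Z)$ with polynomials $b_i$.

\begin{definition}
A nonzero Stein operator $S=\sum_{i\leq m}y^ib_i(Z)$ is \emph{principal} if $m$ is as small as possible.
\end{definition}

\begin{lemma}\label{division}
If $S$ is principal, there are a nonzero polynomial $b$ and operators $Q_j\in\Dd$ with $S_j\,b(Z)=SQ_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $P$ be a Stein operator with leading term $y^{m'}q(Z)$, where $m'\geq m$. Then $P\,b_m(Z)-S\,y^{m'-m}q(Z)$ is a Stein operator with smaller leading exponent. Repeating this step we reach zero, by the choice of $m$. So a high power of $b_m$ serves as $b$.
\end{proof}

\section{The Stein equation and the curve $h^{-1}(\RR)$}\label{sec:eq}

Let $\Gamma=h^{-1}(\RR)\subset\CC$. Near $y=\pm\infty$ we use the coordinate $u\geq u_0$ given by $y=\pm a(2u)^{p/2}$, with $u_0$ large. We regard $\Gamma$ as a graph whose vertices lie over the real critical values and over the two points $u=u_0$. It has no closed loops, since the harmonic function $\im h$ would vanish inside a loop.

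The graph has $2p$ unbounded edges, which we call \emph{ends} and orient outwards. They are indexed by $\theta\in\frac\pi p\ZZ/2\pi\ZZ$ and are given by convergent Laurent series in $u^{-1/2}$,
$$
x_\theta(u)=e^{i\theta}\sqrt{2u}+x_*+O(u^{-1/2}),
$$
where $x_*$ is the mean of the roots of $h$. The end $\theta$ lies over $+\infty$ or $-\infty$ according to the sign $e^{ip\theta}$. The ends $0$ and $\pi$ are real and the others are not. We put $\lambda_\theta=e^{2i\theta}$ and
$$
m_\theta(u)=\re\frac{x_\theta^2}2=u\re\lambda_\theta+x_*\sqrt{2u}\,\cos\theta+O(1).
$$
An end is called \emph{decaying} if $m_\theta\to+\infty$. In that case $\re\lambda_\theta\geq0$, and $w$ decreases along the end faster than any power of $u$. For every end, the function $r_\theta(u)=w(x_\theta)\,dx_\theta/du$ satisfies
\begin{equation}\label{r}
\frac{r_\theta'}{r_\theta}=-\lambda_\theta+O(u^{-1/2}),\qquad
|r_\theta|=\exp\big(-u\re\lambda_\theta+O(\sqrt u)\big),
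\end{equation}
and $r'_\theta/r_\theta$ is a convergent power series in $u^{-1/2}$.

\begin{definition}
A \emph{cycle} is a complex linear combination $\gamma$ of paths in $\Gamma$, each joining two decaying ends. It defines a complex measure $\nu_\gamma$ on $\RR$ by
$$
\nu_\gamma(\phi)=\int_\gamma\phi(h(x))\,w(x)\,dx.
$$
We denote by $\Nn$ the space of real measures of this form.
\end{definition}

The space $\Nn$ has finite dimension. It contains $\rho$, which comes from the real line. Since $\Gamma$ is symmetric under complex conjugation, every $\nu_\gamma$ lies in $\Nn+i\Nn$.

\begin{proposition}\label{obstruction}
If $S$ is a Stein operator of order at most $k$ and $\|f\|_k<\infty$, then $\nu(Sf)=0$ for all $\nu\in\Nn$.
\end{proposition}

\begin{proof}
By Proposition \ref{kernel} we have $S=\nabla Q$ with $Q$ of order less than $k$. So $(Sf)(h)\,w\,dx=d(w\,Qf)$ along $\Gamma$. The function $w\,Qf$ is continuous on $\Gamma$ and tends to zero along the decaying ends.
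\end{proof}

For a principal operator these are the only obstructions.

\begin{theorem}\label{solve}
Let $S$ be a principal Stein operator and let $k$ be sufficiently large. Suppose that $|\psi|_{2k}<\infty$ and $\nu(\psi)=0$ for all $\nu\in\Nn$. Then the equation $Sf=\psi$ has a solution with $\|f\|_k\leq C|\psi|_{2k}$.
\end{theorem}

\begin{proof}
We first solve $g'-xg=\psi(h)$ on $\Gamma$. Since $\Gamma$ has no loops, the form $\psi(h)w\,dx$ has a primitive $G$ on it. This primitive has a limit along every decaying end. By the assumption on $\psi$, these limits agree within each component of $\Gamma$, and we normalize them to be zero. On a component without decaying ends we make $G$ vanish at a fixed vertex. Then $g=G/w$ is a solution, and $|G|\leq C|\psi|_0$ on the bounded edges.

On an end we use the variable $\sigma=\sqrt u$, for which $|dx_\theta/d\sigma|\leq C$. If the end is decaying, then $dm_\theta/d\sigma\geq c$, and
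$$
|g|\leq C|\psi|_0\int_\sigma^\infty e^{-c(\sigma'-\sigma)}\,d\sigma'\leq C|\psi|_0.
$$
On any other end $m_\theta(u)-m_\theta(u')\leq C$ for $u\geq u'$. Integrating from the vertex we get $|g|\leq C\sigma|\psi|_0$.

We claim that there are unique smooth functions $f_0,\ldots,f_{p-1}$ on $\RR$ with
\begin{equation}\label{expand}
g=\sum_jx^jf_j(h)\quad\text{on }\Gamma,
\end{equation}
and that they satisfy
\begin{equation}\label{bound}
|f_j^{(m)}(y)|\leq C\,|\psi|_{2k}\,(1+|y|),\qquad m\leq2k.
\end{equation}
The curve $\Gamma$ contains the entire fiber of $h$ over each real point. So away from the critical values \eqref{expand} is an invertible Vandermonde system. This gives uniqueness, and it remains to prove existence and \eqref{bound} locally.

Let $U$ be a small disc around $y_0\in\RR$. On each component of $h^{-1}(U)$ there is a coordinate $z$ with $h=y_0+z^q$, in which $\Gamma$ is a union of segments through the origin. Write $w\,dx=\sum_{i<q}z^i\alpha_i(h)\,dz$ with $\alpha_i$ holomorphic on $U$. Then
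$$
G=G|_{z=0}+\sum_{i<q}z^{i+1}\beta_i(h),\qquad
\beta_i(y)=\int_0^1s^i\,(\alpha_i\psi)\big(y_0+s^q(y-y_0)\big)\,ds.
$$
The $\beta_i$ are smooth, and near $y_0$ their derivatives up to order $2k$ are $O(|\psi|_{2k})$. By Weierstrass division, every holomorphic function on $h^{-1}(U)$ is a combination of $1,\ldots,x^{p-1}$ with coefficients holomorphic in $h$. We apply this to $1/w$ and $z^{i+1}/w$, extended by zero to the other components. This proves the claim near $y_0$.

Near $\pm\infty$, let $g_\theta(y)$ be the restriction of $g$ to an end. It satisfies
$$
\frac{dg_\theta}{dy}=\frac{x_\theta}{h'(x_\theta)}\,g_\theta+\frac{\psi}{h'(x_\theta)}.
$$
The two coefficients are convergent power series in $|y|^{-1/p}$, so they are bounded together with all their derivatives. By induction the $g_\theta$ satisfy the bound \eqref{bound}. The quotients $x_\theta/|y|^{1/p}$ have distinct limits, so the entries of the inverse Vandermonde matrix are also convergent power series in $|y|^{-1/p}$. The claim follows.

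We substitute \eqref{expand} into $g'-xg=\psi(h)$ and use \eqref{A}. By uniqueness, $\sum_jA_{ij}f_j$ equals $\psi$ for $i=0$ and vanishes for $i>0$. Applying $B_i$ and summing over $i$ gives
$$
\sum_jS_jf_j=\psi.
$$

It remains to pass from the $S_j$ to $S$. For $\zeta\in\CC$, the equation $(Z-\zeta)\tilde f=f$ has the solution
$$
\tilde f(y)=e^{-y^2/2+\zeta y}\int_0^ye^{s^2/2-\zeta s}f(s)\,ds.
$$
This integral operator is bounded on functions of at most linear growth, and the homogeneous solution is bounded. We also have
$$
(Z-\zeta)\tilde f^{(m)}=f^{(m)}-m\tilde f^{(m-1)},
$$
and these equations determine the values $\tilde f^{(m)}(0)$ recursively. By induction on $m$, if $f$ satisfies \eqref{bound} then so does $\tilde f$. Factoring the polynomial $b$ of Lemma \ref{division}, we find functions $\tilde f_j$ which satisfy \eqref{bound} and $b(Z)\tilde f_j=f_j$. Then $S(\sum_jQ_j\tilde f_j)=\psi$, and we take $f=\re\sum_jQ_j\tilde f_j$. The required estimate holds once $k$ exceeds the orders and degrees of the $Q_j$.
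\end{proof}

\section{Effects of positivity and the rate of convergence}\label{sec:pos}

Theorem \ref{solve} will show that a law with small discrepancy is close to some $\nu\in\Nn$. In this section we use the positivity of that law to show that $\nu$ is close to $\rho$.

Let $E_\pm$ be the set of nonreal decaying ends over $\pm\infty$. If $h$ is even, then $r_{\theta+\pi}=-r_\theta$, and we keep only one end from each such pair. By Lemma \ref{indep}, the density of $\nu\in\Nn$ with respect to $du$ near $\pm\infty$ is uniquely the sum of a combination of the $r_\theta$ for real ends and of an \emph{oscillating part}
$$
\omega_\pm=\sum_{\theta\in E_\pm}c_\theta(\nu)\,r_\theta.
$$
By uniqueness, both summands are real-valued.

\begin{lemma}\label{rho}
If all $c_\theta(\nu)$ vanish, then $\nu$ is a multiple of $\rho$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_\gamma$. If $h$ is even, the image $\gamma^*$ of $\gamma$ under $x\mapsto-x$ satisfies $\nu_{\gamma^*}=-\nu_\gamma$, and we replace $\gamma$ by $(\gamma-\gamma^*)/2$. The ends $\theta$ and $\theta+\pi$ then make equal contributions to the density. So in all cases $\gamma$ has coefficient zero on each nonreal end. The coefficients of the two real ends must then be opposite. After subtracting a multiple of the real line we obtain a closed chain of bounded edges. It is zero because $\Gamma$ has no loops.
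\end{proof}

The next lemma says that an oscillating part is substantially negative on every interval of a fixed length.

\begin{lemma}\label{osc}
Fix an integer $m$ and one of the sets $E=E_\pm$. There are $L$ and $v_0$ with the following property. For every $v\geq v_0$ and every real-valued function $\omega=\sum_{\theta\in E}c_\theta r_\theta$ there is $\chi\geq0$, supported in $[v,v+L]$, with $|\chi|_m\leq1$ and
$$
\int\chi\,\omega\,du\leq-v^{-C}\max_{\theta\in E}|c_\theta r_\theta(v)|.
$$
\end{lemma}

\begin{proof}
We may assume that $E$ is nonempty. For $\theta\in E$ the number $\lambda_\theta$ is not real, since $\re\lambda_\theta\geq0$ and $\lambda_\theta\neq1$. For each value $\lambda$ of $\lambda_\theta$, take the function equal to $e^{s\re\lambda}$ on $[0,2\pi/|\im\lambda|]$ and to zero elsewhere. Its Laplace transform vanishes at $\lambda$. Let $K$ be the convolution of two copies of each of these functions, and let $[0,L]$ be its support. Then $K>0$ on $(0,L)$, and $K$ is orthogonal to all $e^{-\lambda s}$ and $se^{-\lambda s}$. Hence no nonzero combination of these functions is real and nonnegative on $[0,L]$.

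By \eqref{r}, the functions $R_\theta(s)=r_\theta(v+s)/r_\theta(v)$ tend to $e^{-\lambda_\theta s}$ uniformly on $[0,L]$ as $v\to\infty$. A value $\lambda$ is shared by at most two ends $\theta,\theta'\in E$. For such a pair, $\beta=r'_{\theta'}/r_{\theta'}-r'_\theta/r_\theta$ is a convergent power series in $u^{-1/2}$ without constant term. It is nonzero by Lemma \ref{indep}. Therefore
$$
\frac{R_{\theta'}(s)-R_\theta(s)}{\beta(v)}
=\frac{R_\theta(s)}{\beta(v)}\Big(\exp\int_v^{v+s}\beta\,du-1\Big)\longrightarrow se^{-\lambda s}
$$
uniformly on $[0,L]$. We replace $R_{\theta'}$ by this quotient. The result is a basis of the span of the $R_\theta$ whose members converge to linearly independent functions. Let $N$ be the largest absolute value of the coordinates of $\omega(v+s)$ in this basis. Since $|\beta(v)|\geq v^{-C}$, we have $N\geq v^{-C}\max_\theta|c_\theta r_\theta(v)|$.

It suffices to find $\chi$ with $\int\chi\omega\,du\leq-cN$. Suppose that no $c$ and $v_0$ work. Then there are $v_i\to\infty$ and real $\omega_i$ with $N=1$ such that $\int\chi(s)\omega_i(v_i+s)\,ds\geq-|\chi|_m/i$ for all $\chi\geq0$ supported in $[0,L]$. A subsequence of the $\omega_i(v_i+s)$ converges to a nonzero combination of the $e^{-\lambda s}$ and $se^{-\lambda s}$. This limit is real and nonnegative on $[0,L]$, which is impossible.
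\end{proof}

We can now prove the main result. Recall the numbers $n$ and $\kappa$ from \eqref{kappa}.

\begin{theorem}\label{main}
Let $S$ be a principal Stein operator and let $k$ be sufficiently large. If $0<\delta\leq1$ and $\delta_k(F;S)\leq\delta$, then
\begin{equation}\label{rate}
d_{2k}(F,Y)\leq C\,\delta^\kappa\exp\big(C\sqrt{\log(1/\delta)}\,\big).
\end{equation}
If $p\in\{3,4,6\}$, or if $p=8$ and the roots of $h$ have sum zero, then $d_{2k}(F,Y)\leq C\delta$.
\end{theorem}

\begin{proof}
Choose a basis $(\nu_i)$ of $\Nn$ and compactly supported functions $\phi_i$ dual to it. Put $\nu=\sum_i\EE\phi_i(F)\,\nu_i$. This measure lies in a bounded subset of $\Nn$ which does not depend on $F$. For any $\phi$ we apply Theorem \ref{solve} to $\psi=\phi-\sum_i\nu_i(\phi)\phi_i$ and get
\begin{equation}\label{near}
|\EE\phi(F)-\nu(\phi)|=|\EE\,Sf(F)|\leq C\delta\,|\phi|_{2k}.
\end{equation}
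In particular, $\nu(\phi)\geq-C\delta|\phi|_{2k}$ whenever $\phi\geq0$.

Fix a side $\pm\infty$, and apply Lemma \ref{osc} to $\omega_\pm$ with $m=2k$. The derivatives of $u$ with respect to $y$ are bounded, so the function $\phi(y)=\chi(u)$ has $|\phi|_{2k}\leq C$. By \eqref{r}, the real ends contribute at most $e^{-v+C\sqrt v}$ to $\nu(\phi)$. We conclude that
\begin{equation}\label{coef}
|c_\theta(\nu)|\leq e^{v\re\lambda_\theta+C\sqrt v}\,(\delta+e^{-v}),\qquad \theta\in E_\pm,\quad v\geq v_0.
\end{equation}

If $p$ is even, there are no real ends over $-\infty$. On that side the term $e^{-v}$ is absent, and $v=v_0$ gives $|c_\theta(\nu)|\leq C\delta$. On any other side, $\lambda_\theta$ is an $n$-th root of unity different from $1$, so $1-\re\lambda_\theta\geq\kappa$. We take $v=v_0+\log(1/\delta)$ in \eqref{coef} and find that $|c_\theta(\nu)|$ is bounded by the right hand side of \eqref{rate}. In the cases listed in the last sentence of the theorem we have $n\leq3$, or $n=4$ and $x_*=0$. These other sides then have no nonreal decaying ends at all.

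Let $\eta\geq\delta$ be the bound claimed for $d_{2k}(F,Y)$. We have shown that all $c_\theta(\nu)$ are $O(\eta)$. Since $\Nn$ has finite dimension, Lemma \ref{rho} gives a number $t$ such that $\nu-t\rho$ has total variation $O(\eta)$. The choice $\phi=1$ in \eqref{near} shows that $t=1+O(\eta)$. Now \eqref{near} finishes the proof.
\end{proof}

\begin{remark}
Conversely, suppose that $F_i\to Y$ in law, that each moment of $F_i$ is bounded, and that $k$ exceeds the order of $S$. The functions $Sf$ with $\|f\|_k\leq1$ are then locally equicontinuous and have a common polynomial bound, so $\delta_k(F_i;S)\to0$. For sequences with bounded moments, the discrepancy therefore tends to zero exactly when there is convergence to $Y$.
\end{remark}

We turn to Wiener space. Let $F$ and $G$ lie in a finite sum of Wiener chaoses, and let $D$ and $L$ be the Malliavin derivative and the Ornstein--Uhlenbeck generator. We use the formula \cite[Theorem 2.9.1]{NP2}
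\begin{equation}\label{ibp}
\EE[Gf(F)]=\EE G\;\EE f(F)+\EE\big[\langle DF,-DL^{-1}G\rangle f'(F)\big],
\end{equation}
which extends by truncation to all $f$ with $f'$ of polynomial growth. For $S=\sum_{j=0}^Tc_j(y)\partial^j$ we follow \cite{AGG1} and form the variables
$$
G_0=c_0(F),\qquad G_j=c_j(F)+\langle DF,-DL^{-1}G_{j-1}\rangle.
$$

\begin{corollary}\label{wiener}
For $F$ in a finite sum of Wiener chaoses, the conclusions of Theorem \ref{main} hold for every $\delta\in(0,1]$ with
$$
\delta\geq(1+\|F\|_{L^2})\Big(\sum_{j<T}|\EE G_j|+\|G_T\|_{L^2}\Big).
$$
The right hand side vanishes for $F=h(X)$, where $X$ is a standard normal element of the first chaos.
\end{corollary}

\begin{proof}
Repeated use of \eqref{ibp} gives
$$
\EE\,Sf(F)=\sum_{j<T}\EE G_j\;\EE f^{(j)}(F)+\EE\big[G_Tf^{(T)}(F)\big].
$$
This bounds $|\EE\,Sf(F)|$ by $\delta$ when $f$ and its first $T$ derivatives are at most $1+|y|$ in absolute value. We show that such test functions suffice for the proof of Theorem \ref{main} when they are applied to the operators $S_j$, and we use the following convention in the statement: the expression in parentheses is summed over the operators $S_0,\ldots,S_{p-1}$ of \eqref{A}. The proof of Theorem \ref{solve} gives $\psi=\sum_jS_jf_j$ with the bound \eqref{bound}. Hence $|\EE\psi(F)|\leq C\delta|\psi|_{2k}$. This is \eqref{near}, which is the only place where the discrepancy was used.

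For the last claim, write a Stein operator as $\nabla(\sum_{j<T}q_j\partial^j)$, so that $c_j(h)=\nabla q_j+h'q_{j-1}$ with $q_{-1}=q_T=0$. One checks on Hermite polynomials that $-DL^{-1}((\nabla q)(X))=-q(X)DX$. By induction $G_j=(\nabla q_j)(X)$. These variables have mean zero, and $G_T=0$.
\end{proof}

The quantities $\EE G_j$ and $\EE G_T^2$ are finite sums of contractions of the kernels of $F$. Corollary \ref{wiener} is thus an analogue for $h(X)$ of the normal and gamma bounds of \cite{NP1}.

\section{Real critical points and optimality of the exponent}\label{sec:sharp}

In this section we assume that $h$ has $p-1$ distinct real critical points $\xi_1>\cdots>\xi_{p-1}$. This holds for the Hermite polynomials.

An arc of $\Gamma$ leaves each $\xi_j$ vertically into the upper half plane. It meets no further critical point, and it cannot return to the real axis because $\Gamma$ has no loops. So these arcs are disjoint and unbounded, and $h$ is monotone on each. The arc from $\xi_j$ must therefore have the end $\theta=j\pi/p$. Let $\gamma_j$ be its union with its mirror image, oriented upwards. For $j<p/4$ both ends of $\gamma_j$ are decaying, and we put $\nu^{(j)}=-i\nu_{\gamma_j}$.

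This is a real measure, carried by a half-line with endpoint $h(\xi_j)$. Its density is continuous in the interior of the half-line. It is positive near the endpoint, since $-i\,w\,dx$ is positive at $\xi_j$. The oscillating part of $\nu^{(j)}$ is nonzero, so $\nu^{(j)}$ is not a multiple of $\rho$.

\begin{theorem}\label{sharp}
Suppose that $n\geq5$. For all large $v$ there are random variables $F_v$ such that
$$
d_m(F_v,Y)\geq e^{-\kappa v-C\sqrt v},\qquad \delta_k(F_v;S)\leq e^{-v+C\sqrt v}
$$
for every $m$, every Stein operator $S$, and every $k$ at least the order of $S$.
\end{theorem}

\begin{proof}
Take $\nu=\nu^{(j)}$ with $j=p/n$. Its ends are $\pm\pi/n$, and for them $\re\lambda_\theta=1-\kappa>0$. The half-line which carries $\nu$ lies in the support of $\rho$. Indeed, that support is $\RR$ for odd $p$, and for even $p$ the half-line is $[h(\xi_2),\infty)$.

On compact parts of this half-line the density of $\rho$ is bounded away from zero, and the density of $\nu$ is bounded below. For $u\geq u_0$, formula \eqref{r} shows that the density of $|\nu|$ is at most $e^{\kappa u+C\sqrt u}$ times that of $\rho$. Let $\nu_v$ be obtained from $\nu$ by removing the tail $u>v$, and put $\varepsilon=e^{-\kappa v-C\sqrt v}$ with $C$ large. Then $\rho+\varepsilon\nu_v$ is a positive measure whose mass tends to $1$. We normalize it and take the result as the law of $F_v$.

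Choose a compactly supported $\phi$ with $\rho(\phi)=0$ and $\nu(\phi)\neq0$. It shows that $d_m(F_v,Y)\geq c\varepsilon$. On the other hand, if $\|f\|_k\leq1$, then $\rho(Sf)=\nu(Sf)=0$ by Proposition \ref{obstruction}. Hence
$$
|\EE\,Sf(F_v)|\leq C\varepsilon\int_{u>v}(1+|y|)^C\,d|\nu|
\leq\varepsilon\,e^{-(1-\kappa)v+C\sqrt v},
$$
as required.
\end{proof}

\begin{corollary}\label{optimal}
No finite set of Stein operators satisfies an inequality $d_m(F,Y)\leq C\max_S\delta_k(F;S)^{\kappa'}$ for all $F$ with $\kappa'>\kappa$.
\end{corollary}

\begin{proof}
For $n\geq5$ this follows from Theorem \ref{sharp}. For $n\leq4$ we have $\kappa=1$, and we mix $\rho$ with a point mass of small weight $\varepsilon$. The distance is then at least $c\varepsilon$ and the discrepancies are $O(\varepsilon)$.
\end{proof}

\begin{corollary}\label{hermite}
Let $Y=H_p(X)$ with $p\geq3$.

{\rm(a)} There are a Stein operator $S$ and an integer $k$, at least its order, such that $Sf=\phi-\EE\phi(Y)$ has a solution with $\|f\|_k<\infty$ for every compactly supported $\phi$, if and only if $p\leq4$.

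{\rm(b)} A linear bound $d_m(F,Y)\leq C\delta_k(F;S)$ holds for some $S,k,m$ and all $F$ if and only if $p\in\{3,4,6,8\}$.
\end{corollary}

\begin{proof}
The roots of $H_p$ have sum zero. So for $p\leq4$ only the real ends are decaying, $\Nn=\RR\rho$, and Theorem \ref{solve} applies. For $p\geq5$ the measure $\nu^{(1)}$ is an obstruction, by Proposition \ref{obstruction}. This proves (a). Part (b) follows from Theorem \ref{main} and Corollary \ref{optimal}, since $\kappa<1$ for all other $p$.
\end{proof}

\begin{example}
For $H_5(X)$ and $H_{10}(X)$ the optimal exponent is $(5-\sqrt5)/4\approx0.69$. For $H_6(X)$ and $H_8(X)$ the Stein equation has no solution of polynomial growth for a general $\phi$, and yet the linear bound holds. The reason is that all the oscillating parts lie over $-\infty$, where $Y$ has no mass.
\end{example}

\section{Further remarks and open questions}

The operators $S_j$ can be computed from $h$ by linear algebra, and the solution in Theorem \ref{solve} is given by integrals. We have not made the constants explicit, and Lemma \ref{osc} uses compactness. We also do not know the best subexponential factor in \eqref{rate}, or the optimal exponents for the Kolmogorov and Wasserstein distances.

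Theorem \ref{main} holds for all $h$, but we have proved optimality only when the critical points are real and simple. For other polynomials the graph $\Gamma$ may be disconnected. The space $\Nn$ is then smaller and the true exponent may be larger. It would be interesting to express it in terms of $\Gamma$.

Finally, Corollary \ref{minimal} gives the least order and the least degree separately. The computations of \cite{AGG1} show that they need not be attained by the same operator. We have not determined which pairs of order and degree occur for $H_p(X)$.

\end{document}
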